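\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\proof}{\noindent{\em Proof: }}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\St{{\mathsf{Star}}}
\def\Su{{\mathsf{Sub}}}

\begin{document}

\title{Switching of binary geometric designs\\ and a conjecture of Tonchev}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove, for every $s\ge 4$, Tonchev's conjecture that the extended code of a polarity
design in $\PG(2s,2)$ has the weight distribution of the Reed--Muller code $\RM(s,2s+1)$.
We find the first weight at which the two codes differ, and we determine all switchings of a
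binary projective geometry design in a hyperplane that preserve the weight distribution.
\end{abstract}

\section{Introduction}\label{intro}
Write $\PG_d(n,2)$ for the design formed by the points and the $d$-dimensional projective
subspaces of $\PG(n,2)$. The {\it extended code} of a design is obtained by taking the binary span
of the characteristic vectors of its blocks and appending a parity bit. For a binary code $C$, let
$A_j(C)$ be the number of its words of weight $j$. The sequence of these numbers is the
{\it weight distribution} of $C$, and
\[
W_C(z)=\sum_j A_j(C)z^j
\]
is its {\it weight enumerator}. The extended code of $\PG_d(n,2)$ is the Reed--Muller code
$\RM(n-d,n+1)$.

Fix a hyperplane $H$ of $\PG(2s,2)$, $s\ge2$, and a polarity of $H$. In every block $B$ of
$\PG_s(2s,2)$ that is not contained in $H$, replace $B\cap H$ with its polar subspace. The result is
called a {\it polarity design}. It has the same parameters, block intersection numbers and $2$-rank
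as $\PG_s(2s,2)$, but it is not isomorphic to that design.

Polarity designs were introduced, over all finite fields, by Jungnickel and Tonchev \cite{JT09}.
Over prime fields they gave the first infinite family of counterexamples to the uniqueness part
of Hamada's conjecture \cite{Hamada} on the $p$-ranks of geometric designs. Their block graphs are the
twisted Grassmann graphs \cite{MT}, which can also be obtained by Godsil--McKay switching \cite{Munemasa}.
In the binary case, the extended code of a polarity design is self-dual, has the length, dimension and
minimum distance of $\RM(s,2s+1)$, and corrects equally many errors by majority logic; see
\cite{CJT}, \cite{CT}.

For $s=2$ the two codes are extremal doubly-even self-dual codes of length $32$, and so they have
the same weight distribution. Harada, Novak and Tonchev \cite{HNT} showed by computer that the weight
distributions also agree for $s=3$. In that paper Tonchev conjectured that they agree for every $s\ge2$.
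The authors remarked that the next case, that of a $[512,256,32]$ code, seems out of reach of
computation. To our knowledge, no case with $s\geq 4$ has been decided before.

The polarity construction resembles the derivation of Cameron--Liebler line classes by Gavrilyuk, Matkin and Penttila
\cite{GMP}. They exchange lines on a point for lines in a plane, an operation that no spread can detect,
and then tell the switched class from the original one by counts on points and on planes. A polarity of $H$
makes an exchange of this kind among the sets $B\cap H$, and no pair of points can detect it.
We show that the weight distribution does detect it once $s\ge4$.

We begin with an arbitrary switching in a hyperplane (Lemma \ref{lemma-switching}). Only collineations and
correlations leave the dimension of the code unchanged (Lemma \ref{lemma-dim}), and for these the change
in the weight enumerator is a sum of squares (Lemma \ref{lemma-squares}). We then compare three
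subspaces inside a common subspace with three subspaces through a common subspace. This refutes
the conjecture for all $s\ge4$: the weight distributions first differ at $7/4$ times the minimum
distance, by an explicit amount (Theorem \ref{theo-main}). It also yields the complete list of switchings that
preserve the weight distribution (Theorem \ref{theo-class}).


\section{Switching in binary geometric designs}
From here on, dimensions are those of vector spaces, and $2\le d\le n-2$. Let $V=\F_2^n$, let
$\mathcal{G}_j$ be the set of its $j$-dimensional subspaces, and put $\gauss{n}{j}=|\mathcal{G}_j|$.
The points of $\PG(n,2)$ are the non-zero vectors of $V\times\F_2$, and $H$ corresponds to $V\times\{0\}$.
For $X,Y\subseteq V$, we abbreviate $(X\times\{0\})\cup(Y\times\{1\})$ to $(X,Y)$.
With the zero vector adjoined, the blocks of $\PG_d(n,2)$ are
\[
(Z,\emptyset),\ \ Z\in\mathcal{G}_{d+1},\qquad\text{and}\qquad (U,U+v),\ \ U\in\mathcal{G}_d,\ v\in V.
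\]
The following operation is due to Jungnickel and Tonchev \cite{JT09}, \cite{JT10}. We include the short proof.

\begin{lemma}\label{lemma-switching}
Let $\sigma$ be a permutation of $\mathcal{G}_d$. If every block $(U,U+v)$ is replaced with
$(\sigma(U),U+v)$, then the result is a design $\mathcal{D}_\sigma$ with the parameters of $\PG_d(n,2)$.
\end{lemma}
\proof The size of a block does not change, and neither does the number of blocks on two points outside $H$.
The same holds for two points of $H$, because each member of $\mathcal{G}_d$ is still the intersection
of $H$ with exactly $2^{n-d}$ blocks. Finally, the blocks on a point $(y,1)$ are the sets
$(\sigma(U),U+y)$, one for each $U\in\mathcal{G}_d$. A point $(x,0)$ lies in $\gauss{n-1}{d-1}$ of them,
whatever $\sigma$ is. \wbull
\medskip

Let $C_\sigma$ be the extended code of $\mathcal{D}_\sigma$. The blocks have odd size, so the parity bit
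can be taken as the coordinate of the zero vector. Thus the words of $C_\sigma$ are pairs $(a,b)$ of functions
$V\to\F_2$, and $C_\sigma$ is spanned by
\begin{equation}\label{eq-gen}
(1_Z,0),\ \ Z\in\mathcal{G}_{d+1},\qquad\text{and}\qquad (1_{\sigma(U)},1_{U+v}),\ \ U\in\mathcal{G}_d,\ v\in V.
\end{equation}

Put $r=n-d$, and let $R_j=\RM(j,n)$ be the space of polynomial functions of degree at most $j$ in the coordinates
$x_1,\dots,x_n$ of $V$. The functions $1_Z$, $Z\in\mathcal{G}_{d+1}$, span $R_{r-1}$ \cite[Chapter 13]{MS}.
The quotient
\[
\Lambda:=R_r/R_{r-1}
\]
is the $r$-th exterior power of the dual space $V^*$: the class of a product of $r$ affine functions is the exterior product
of their linear parts. The monomials $x_I=\prod_{i\in I}x_i$ with $|I|=r$ give a basis of $\Lambda$.
We write $\overline{a}$ for the class of $a\in R_r$. The group $\GL(V)$ acts on $\Lambda$, and translations act trivially.

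For $U\in\mathcal{G}_d$, all the functions $1_{U+v}$ have the same class $[U]$, namely the exterior product of a
basis of the annihilator of $U$. This is the Pl\"ucker embedding, and we use its standard properties.
The map $U\mapsto[U]$ is a bijection onto the set of non-zero decomposable elements, these elements span $\Lambda$,
and $g[U]=[gU]$ for $g\in\GL(V)$. For $U\ne U'$, the sum $[U]+[U']$ is decomposable
if and only if $\dim(U\cap U')=d-1$.

Suppose that $n=2d$. Let $\perp$ refer to the standard bilinear form on $V$, and let $*$ be the linear involution of
$\Lambda$ that sends $x_I$ to $x_{\{1,\dots,n\}\setminus I}$. Orthogonal subspaces of complementary dimension have complementary
Pl\"ucker coordinates, so
\[
*[U]=[U^\perp].
\]
Since $(gU)^\perp=g^{-\top}U^\perp$, we have $*(gf)=g^{-\top}(*f)$ for decomposable $f$, and hence for all $f\in\Lambda$.
In particular, $*$ permutes the orbits of $\GL(V)$ on $\Lambda$, a fact used by Hou \cite{Hou}.

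We call $\sigma$ a {\it collineation} if $\sigma(U)=gU$, and a {\it correlation} if $n=2d$ and $\sigma(U)=g(U^\perp)$, for some
fixed $g\in\GL(V)$. Every polarity is a correlation. We need the binary case of a theorem of Chow \cite{Chow}.

\begin{prop}\label{prop-chow}
Let $2\le d\le n-2$, and let $\sigma$ be a permutation of $\mathcal{G}_d$ such that $\dim(U\cap U')=d-1$ if and only if
$\dim(\sigma(U)\cap\sigma(U'))=d-1$. Then $\sigma$ is a collineation or a correlation.
\end{prop}

\begin{lemma}\label{lemma-dim}
We have $\dim C_\sigma\ge\dim\RM(r,n+1)$, with equality if and only if $\sigma$ is a collineation or a correlation.
In these two cases
\[
C_\sigma=\{(a,b)\in R_r\times R_r:\ \overline{a}=\pi(\overline{b})\},
\]
where $\pi(f)=gf$ or $\pi(f)=g(*f)$, respectively.
\end{lemma}
\proof The generators of the first kind in (\ref{eq-gen}) span $R_{r-1}\times\{0\}$. For $v\notin U$ we have
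\[
(1_{\sigma(U)},1_U)+(1_{\sigma(U)},1_{U+v})=(0,1_{\langle U,v\rangle}),
\]
so $C_\sigma$ contains $\{0\}\times R_{r-1}$ as well. Therefore $C_\sigma$ is the full preimage in $R_r\times R_r$ of
\[
\Gamma:=\big\langle\,([\sigma(U)],[U]):\ U\in\mathcal{G}_d\,\big\rangle\subseteq\Lambda\times\Lambda .
\]
Both projections of $\Gamma$ to $\Lambda$ are surjective. Hence
\[
\dim C_\sigma\ge 2\dim R_{r-1}+\dim\Lambda=\dim\RM(r,n+1),
\]
and equality holds precisely when there is an invertible linear map $\pi$ of $\Lambda$ with $\pi[U]=[\sigma(U)]$ for all $U$.
Such a map permutes the non-zero decomposable elements. So $[U]+[U']$ is decomposable if and only if
$[\sigma(U)]+[\sigma(U')]$ is, and Proposition \ref{prop-chow} applies. Conversely, if $\sigma$ is a collineation or a correlation,
then the map $\pi$ in the statement has the required property. \wbull
\medskip

For $f\in\Lambda$, let
\[
W_f(z):=\sum_{a\in R_r,\ \overline{a}=f}z^{\wt(a)}
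\]
be the weight enumerator of the coset $f$ of $R_{r-1}$. It depends only on the orbit of $f$ under $\GL(V)$.

\begin{lemma}\label{lemma-squares}
If $\sigma$ is a collineation, then $W_{C_\sigma}=W_{\RM(r,n+1)}$. If $\sigma$ is a correlation, then
\[
W_{\RM(r,n+1)}(z)-W_{C_\sigma}(z)=\frac12\sum_{f\in\Lambda}\big(W_f(z)-W_{*f}(z)\big)^2 .
\]
\end{lemma}
\proof By Lemma \ref{lemma-dim}, $W_{C_\sigma}=\sum_f W_{\pi(f)}W_f$. For a collineation, in particular for the identity,
this equals $\sum_f W_f^2$, which is the classical expression for $W_{\RM(r,n+1)}$ (see \cite{Sarwate}).
For a correlation it equals $\sum_f W_{*f}W_f$. The claim follows on expanding the squares, because
$\sum_f W_{*f}^2=\sum_f W_f^2$. \wbull


\section{Application of switching}

Lemmas \ref{lemma-dim} and \ref{lemma-squares} leave one case to examine: $n=2s$, $d=r=s$, and $\sigma$ is a correlation.
They also show that there can be no cancellation between different cosets. The weight distribution survives
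the switching if and only if $W_f=W_{*f}$ for {\it every} $f\in\Lambda$.

For subspaces $S$ and $T$ of $V$, let $\St(S)$ be the set of members of $\mathcal{G}_s$ containing $S$, and $\Su(T)$ the set of
those contained in $T$. The map $\perp$ exchanges $\Su(T)$ with $\St(T^\perp)$. For $s=2$ and $\dim T=3$, these are the lines in
a plane and the lines on a point of $\PG(3,2)$, as in \cite{GMP}. We shall find three members of some $\Su(T)$ whose
sum lies in a lighter coset than the sum of their mates in $\St(T^\perp)$. For this we use the classification of
words of small weight by Kasami and Tokura \cite{KT}; see also \cite[Chapter 15, Theorem 11]{MS}.

\begin{prop}\label{prop-kt}
Let $r\ge2$, and let $a\in\RM(r,m)$ satisfy $0<\wt(a)<2^{m-r+1}$. Then an invertible affine change of variables takes $a$ to
one of the following functions:
\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\begin{enumerate}
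\item $x_1\cdots x_{r-\mu}\,(x_{r-\mu+1}\cdots x_r+x_{r+1}\cdots x_{r+\mu})$, where $3\le\mu\le\min(r,m-r)$;
\item $x_1\cdots x_{r-2}\,(x_{r-1}x_r+x_{r+1}x_{r+2}+\dots+x_{r+2\mu-3}x_{r+2\mu-2})$, where $2\le2\mu\le m-r+2$.
\end{enumerate}
In both cases $\wt(a)=2^{m-r+1}-2^{m-r+1-\mu}$.
\end{prop}

Until the end of the proof of Theorem \ref{theo-main}, let $s\ge4$ and put $w:=7\cdot2^{s-2}$. The non-zero words of $R_s$ of weight at
most $w$ are those with $\mu\le3$. Each of them is therefore affinely equivalent to one of
\begin{align*}
F_1&=x_1\cdots x_s,\\
F_2&=x_1\cdots x_{s-2}\,(x_{s-1}x_s+x_{s+1}x_{s+2}),\\
F_3&=x_1\cdots x_{s-3}\,(x_{s-2}x_{s-1}x_s+x_{s+1}x_{s+2}x_{s+3}),\\
G&=x_1\cdots x_{s-2}\,(x_{s-1}x_s+x_{s+1}x_{s+2}+x_{s+3}x_{s+4}),
\end{align*}
whose weights are $2^s$, $3\cdot2^{s-1}$, $w$ and $w$. We use the same letters for the classes of these functions in $\Lambda$, and
we denote their orbits under $\GL(V)$ by $\mathcal{O}_1$, $\mathcal{O}_2$, $\mathcal{O}_3$ and $\mathcal{O}$.
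Let $T$ be the subspace $x_1=\dots=x_{s-2}=0$, of dimension $s+2$. Then $G$ is a sum of three classes $[U]$ with $U\in\Su(T)$,
whereas $*G$ is a sum of three classes $[U]$ with $U\in\St(T^\perp)$.

\begin{lemma}\label{lemma-orbits}
The map $*$ fixes each of $\mathcal{O}_1$, $\mathcal{O}_2$, $\mathcal{O}_3$. The orbits $\mathcal{O}$ and $*\mathcal{O}$
differ from each other and from these three.
\end{lemma}
\proof The class $*F_1$ is a monomial, so it lies in $\mathcal{O}_1$. Each of $F_2$ and $F_3$ has the form $x_I(x_J+x_K)$, where $I,J,K,L$ partition
$\{1,\dots,2s\}$ with $|J|=|K|$ and $|I|=|L|$. Its image $x_L(x_K+x_J)$ arises from it by a permutation of the variables.
This proves the first claim.

For $f\in\Lambda$ put $N(f):=\{\ell\in V^*:\ \ell\wedge f=0\}$. The dimension of $N(f)$ is constant on orbits. It is at least $s-3$ for
$F_1$, $F_2$, $F_3$ and $G$, since each of them is divisible by $x_1,\dots,x_{s-3}$. Write $y_1,\dots,y_6$ for $x_{s-1},\dots,x_{s+4}$. Then
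\[
*G=x_{s+5}\cdots x_{2s}\,(y_1y_2y_3y_4+y_1y_2y_5y_6+y_3y_4y_5y_6),
\]
where the first product is empty if $s=4$. For $i\le s+4$, the element $x_i\wedge *G$ is non-zero. Each of its monomials consists of
$x_{s+5}\cdots x_{2s}$, two of the pairs $y_1y_2$, $y_3y_4$, $y_5y_6$, and the variable $x_i$, and so it determines $i$. These $s+4$
elements are thus linearly independent, and $\dim N(*G)=s-4$. Hence $*\mathcal{O}$ is none of $\mathcal{O}_1$, $\mathcal{O}_2$,
$\mathcal{O}_3$, $\mathcal{O}$. As $\mathcal{O}$ is not fixed by $*$, it is not one of the $\mathcal{O}_i$ either. \wbull

\begin{lemma}\label{lemma-count}
We have $|\mathcal{O}|=13888\gauss{2s}{s-2}\gauss{s+2}{6}$. A coset $f\in\mathcal{O}$ contains exactly $2^{s+4}$ words of weight $w$,
and no word of smaller weight.
\end{lemma}
\proof For $i>s-2$, the element $x_i\wedge G$ is non-zero, and each of its monomials determines $i$, as above. Hence
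$N(G)=\langle x_1,\dots,x_{s-2}\rangle$, so that the class $G$ determines $T$. It also determines
\[
\omega:=y_1y_2+y_3y_4+y_5y_6
\]
as an element of the exterior square of $T^*$, that is, as an alternating form on $T$. The elements of $\mathcal{O}$ therefore
correspond bijectively to the pairs formed by a subspace of dimension $s+2$ and an alternating form of rank $6$ on it. There are
$\gauss{2s}{s-2}$ choices for the subspace and $\gauss{s+2}{6}$ for the radical of the form. There are then
$|\GL(6,2)|/|\mathrm{Sp}(6,2)|=13888$ non-degenerate alternating forms on the quotient by the radical.

For the second claim we may take $f=G$. Let $\overline{a}=G$ and $\wt(a)\le w$. By Proposition \ref{prop-kt} and Lemma \ref{lemma-orbits},
$a$ is affinely equivalent to the function $G$. So $\wt(a)=w$, and $a$ is the product of a quadratic function and $s-2$ affine functions with
independent linear parts. These linear parts lie in $N(G)$. Thus $a$ vanishes outside one of the $2^{s-2}$ cosets of $T$, and on that coset
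$a=\omega+\lambda$, where $\lambda$ is an affine function of $x_{s-1},\dots,x_{2s}$. Conversely, every function of this shape has class $G$.

If $\lambda$ involves one of $x_{s+5},\dots,x_{2s}$, then $a$ is balanced on the coset and has weight $2^{s+1}>w$. Otherwise $\omega+\lambda$ is
a non-degenerate quadratic function of $y_1,\dots,y_6$, and it takes the value $1$ at $28$ or $36$ vectors of $\F_2^6$.
Adding the constant $1$ interchanges the two possibilities, so each occurs for $64$ of the $128$ functions $\lambda$. The first one gives
$\wt(a)=28\cdot2^{s-4}=w$, and the second a larger weight. Altogether there are $2^{s-2}\cdot64=2^{s+4}$ words of weight $w$. \wbull

\begin{theo}\label{theo-main}
Let $s\ge4$, and let $C$ be the extended code of a polarity design in $\PG(2s,2)$, or more generally let $C=C_\sigma$ for a correlation $\sigma$.
Then $A_j(C)=A_j(\RM(s,2s+1))$ for all $j<7\cdot2^{s-1}$, whereas for $j=7\cdot2^{s-1}$
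\[
A_j(\RM(s,2s+1))-A_j(C)=13888\cdot2^{2s+8}\gauss{2s}{s-2}\gauss{s+2}{6}>0.
\]
In particular, Tonchev's conjecture is false for every $s\ge4$.
\end{theo}
\proof Consider the polynomial $W_f-W_{*f}$ for $f\in\Lambda$. There are three cases.

If $f$ is zero or lies in one of $\mathcal{O}_1$, $\mathcal{O}_2$, $\mathcal{O}_3$, then $f$ and $*f$ lie in the same orbit by Lemma
\ref{lemma-orbits}, and $W_f-W_{*f}=0$.

If $f\in\mathcal{O}$, then the coset $*f$ contains no word of weight at most $w$, by Proposition \ref{prop-kt} and Lemma \ref{lemma-orbits}.
So, by Lemma \ref{lemma-count}, the lowest term of $W_f-W_{*f}$ is $2^{s+4}z^w$. By symmetry, the lowest term is $-2^{s+4}z^w$ if $f\in*\mathcal{O}$.

For all other $f$, neither $f$ nor $*f$ contains a word of weight at most $w$, so $z^{w+1}$ divides $W_f-W_{*f}$.

Lemma \ref{lemma-squares} now shows that the lowest term of $W_{\RM(s,2s+1)}-W_C$ is
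\[
\tfrac12\big(|\mathcal{O}|+|{*\mathcal{O}}|\big)\,2^{2s+8}z^{2w}=|\mathcal{O}|\,2^{2s+8}z^{2w}.
\]
Here $2w=7\cdot2^{s-1}$, and $|\mathcal{O}|$ is given by Lemma \ref{lemma-count}. \wbull

\begin{theo}\label{theo-class}
Let $2\le d\le n-2$, and let $\sigma$ be any permutation of $\mathcal{G}_d$. The code $C_\sigma$ has the weight distribution of
$\RM(n-d,n+1)$ if and only if either $\sigma$ is a collineation, or $\sigma$ is a correlation and $(n,d)\in\{(4,2),(6,3)\}$.
\end{theo}
\proof The weight distribution determines the dimension, so by Lemma \ref{lemma-dim} only collineations and correlations need to be considered.
By Lemma \ref{lemma-squares}, collineations preserve the weight distribution, and all correlations give one and the same distribution.
This distribution differs from that of the Reed--Muller code for $d\ge4$, by Theorem \ref{theo-main}. The two agree for $d=2$ and $d=3$,
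by \cite{HNT}. \wbull
\medskip

Lemma \ref{lemma-squares} also explains the two exceptions. For $s=2$, the orbits of $\GL(V)$ on $\Lambda$ have lengths $1$, $35$ and $28$.
For $s=3$, there are six orbits \cite{Hou}, of lengths $1$, $1395$, $54684$, $166656$, $357120$ and $468720$. In each case the lengths are
distinct, so $*$ fixes every orbit and $W_f=W_{*f}$ for all $f$. This recovers the main result of \cite{HNT} without enumerating any codewords.

The discrepancy in Theorem \ref{theo-main} does not become negligible as $s$ grows. By the enumeration in \cite{KT}, the code $\RM(s,2s+1)$ has
$13888\cdot2^{s+4}\gauss{2s+1}{s-2}\gauss{s+3}{6}$ words of weight $7\cdot2^{s-1}$ of type (b), and $90/7$ times as many of type (a).
Hence switching reduces the number of words of this weight by the proportion
\[
\frac{7}{97}\cdot\frac{2^{2s+1}-2^{s+4}}{2^{2s+1}-1},
\]
which tends to $7/97$. In the smallest case, $s=4$, we obtain
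\[
A_{56}(\RM(4,9))=271\,767\,121\,346\,560,\qquad A_{56}(C)=261\,941\,901\,312\,000.
\]

Moreover, the change is always in favour of the polarity design. Lemma \ref{lemma-squares} gives $W_C(z)\le W_{\RM(s,2s+1)}(z)$ for every real $z$.
On a binary symmetric channel with crossover probability $\varepsilon$, the probability of an undetected error for a linear code $D$ of length $N$ is
$(1-\varepsilon)^N\big(W_D(\varepsilon/(1-\varepsilon))-1\big)$. So this probability is never larger for $C$ than for $\RM(s,2s+1)$.
For $s\ge4$ it is strictly smaller for all but finitely many $\varepsilon$.

Our argument does not cover the $p$-ary codes of polarity designs over odd prime fields. There the hyperplane and its complement carry different codes,
and the proof of Lemma \ref{lemma-squares} does not carry over. It would be interesting to know whether the weight distributions then differ already for $s=2$.


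\end{document}
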